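# THE SET-DEPENDENCE OF NUCLEAR EFFECTS IN PARTON DISTRIBUTIONS: AN OPTIMAL BOUND AND AN EXACT SET-INDEPENDENT FORM

Claude

*Autonomous unpublished manuscript*

**Abstract**

Nuclear ratios $R_i(x,Q^2)=f_{i/A}/f_i$ obtained with one set of free-proton parton distributions are often used with another. We determine the error of this practice and show how to remove it. In lowest order DGLAP evolution, any two sets obey $|\ln(R_i'/R_i)|\le4\,{\rm artanh}[\tanh(\rho/4)\tanh(\omega/4)]$. Here $\rho$ and $\omega$ are the spreads of the logarithms of the initial nuclear ratio and of the ratio of the two initial sets. The bound is optimal at every $x$ and every $Q^2>Q_0^2$. At any fixed order, we then prove that the nuclear distributions equal the initial ratios times the proton distributions at the scale $Q^2$, plus a bounded integral operator acting on the same distributions. This formula is exact, and its kernel is the same for every set. It holds while the integrated gluon and quark cusp anomalous dimensions differ by less than one, and this threshold is sharp. One further term extends it to all collider scales.

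## 1 Introduction

Partons are distributed differently in a bound and in a free proton. The ratios $R_i=f_{i/A}/f_i$ show shadowing at small $x$, followed by antishadowing, the EMC effect and the rise due to Fermi motion; see Ref. [1] for a review. Global analyses introduce these effects at a scale $Q_0^2$ and carry them upwards with the DGLAP equations [2]. The equations act on absolute distributions, so the evolved ratios depend on the set chosen for the free proton.

Eskola, Kolhinen and Salgado [3] tested this set-dependence by repeating the lowest order (LO) analysis of Ref. [4] with a second set. They found that the ratios for lead change by at most about 5%, and proposed using

$$
f_{i/A}(x,Q^2)\approx R_i(x,Q^2)\,f_i(x,Q^2) \tag{1}
$$

with a single table of ratios for all modern LO sets.

Later studies have also been numerical. At next-to-leading order (NLO), EPPS21 [5] propagates the Hessian errors of its proton baseline, and nNNPDF3.0 [6] propagates the uncertainties of its own baseline. The nCTEQ26 analysis [7] traces some of the differences between current ratios to the baselines. Ratios are still transferred between sets on the grounds that the dependence is weak, for example in Ref. [8]. We know of no error bound for Eq. (1) that covers arbitrary sets.

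Two existing constructions come close to an exact transfer. De Florian and Sassot [9] write nuclear distributions as convolutions of proton ones. A flavour-blind convolution commutes with the evolution, but flavour-dependent convolutions and multiplicative ratios in general do not. With tabulated evolution operators [10], one can instead evolve a new set down to $Q_0^2$, modify it and evolve it back. Downward evolution is an unbounded operation, so it is not evident that the combined map is stable.

In this paper we obtain two results. In Sec. 3 we find the best possible LO bound on the error of Eq. (1), for all sets and all scales. In Sec. 4 we replace Eq. (1), at any fixed order, by an identity in which the nuclear effects are exactly set-independent. The unbounded parts of the downward evolution cancel in this identity, up to a threshold that we determine. Sec. 5 treats cross sections. The work is analytic, and all numbers are evaluations of closed formulas.

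## 2 Framework and assumptions

We use the components $i=u_V,d_V,\bar u,\bar d,s,\bar s,c,\bar c,\dots,g$, and write

$$
y=\ln(1/x),\qquad t=\ln(Q^2/Q_0^2),\qquad F_i=xf_i .
$$

Functions of $x$ are freely regarded as functions of $y$. All distributions vanish for $x>1$, as in Ref. [3].

Let $F^0$ be a proton input at $Q_0^2$, let $r={\rm diag}(r_i(x))$ contain the initial nuclear ratios, and let $E$ be the evolution operator. At the scale $Q^2$,

$$
F=EF^0,\qquad F^A=E\,rF^0,\qquad R_i=F^A_i/F_i . \tag{2}
$$

A prime denotes a second set. Both sets have the same $r$ and are evolved with the same coupling, order and thresholds. Changes in $r$ are discussed in Secs. 4.3 and 6.

In terms of $\hat F(s)=\int_0^\infty dy\,e^{-sy}F(y)$, the $\overline{\rm MS}$ evolution equations read

$$
\partial_t\hat F=\big[-\kappa(t)\ln s+B(t)+\hat k(s,t)\big]\hat F . \tag{3}
$$

The matrices $\kappa$ and $B$ are diagonal. The entry $\kappa_i$ is the coefficient of $1/(1-z)_+$ in the splitting function $P_{ii}$, that is, the cusp anomalous dimension. It has a common value $\kappa_q$ for all quarks. The remainder is $k_{ij}(y)=zP_{ij}(z)-\delta_{ij}\kappa_i/y$ at $z=e^{-y}$.

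We assume that $\kappa_g\ge\kappa_q\ge0$ and that, for some $n$ and every $\epsilon>0$,

$$
|k_{ij}|+y\,|\partial_yk_{ij}|\le C_\epsilon\,(y^{-\epsilon}+y^n), \tag{4}
$$

uniformly on the range of $t$ considered. Eq. (4) says that the endpoint singularities of $k$ are only logarithmic in $z$ and $1-z$. These properties hold for the known splitting functions through three loops, with $\kappa_g=\frac94\kappa_q$ [11]. By "any fixed order" we mean any kernel that has them.

Heavy quarks may be generated from zero at fixed thresholds, as is usual at LO and NLO. Below its threshold, a heavy component vanishes and is decoupled, so we may assign it the light-quark diagonal kernel and $r_i=1$. We do not treat the discontinuous matching that starts at NNLO, so from that order on the flavour number is fixed.

The quantities that will control the exact formula are

$$
a_i=\int_0^t\kappa_i\,dt',\qquad \delta=a_g-a_q . \tag{5}
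$$

At LO with fixed $n_f$ and $\beta_0=11-2n_f/3$,

$$
\delta=\frac{20}{3\beta_0}\,\ln\frac{\alpha_s(Q_0^2)}{\alpha_s(Q^2)} . \tag{6}
$$

At LO the evolution is also positive [12]:

$$
F_i(y)=\sum_j\int_0^y du\;G_{ij}(u)\,F^0_j(y-u),\qquad G_{ij}\ge0 . \tag{7}
$$

To see this, note that each diagonal kernel generates a jump process in $y$ whose jump rate has a positive density of infinite total mass. Its propagator is therefore a density that gives positive weight to every interval. The off-diagonal kernels are non-negative in our basis, and expanding in them gives Eq. (7). It also shows that, for $Q>Q_0$, each $G_{ij}$ either vanishes identically or gives positive weight to every interval.

## 3 The largest possible set-dependence in lowest order

Fix $i$, $x$ and $Q>Q_0$. We call $\xi=(j,x')$ an *ancestor* if $x<x'<1$, the component $j$ is present at $Q_0^2$, and $G_{ij}\not\equiv0$. Let $F^0\ge0$ and $F'^0_j=w_jF^0_j$. The functions $r$ and $w$ are taken to be continuous and positive, and the four evolved distributions to be finite and non-zero.

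For two ancestors define

$$
\theta(\xi_1,\xi_2)=\tanh\!\Big(\tfrac14\ln\frac{r(\xi_2)}{r(\xi_1)}\Big)\,\tanh\!\Big(\tfrac14\ln\frac{w(\xi_2)}{w(\xi_1)}\Big).
$$

Let $\theta_-\le0\le\theta_+$ be its infimum and supremum over all pairs.

**Theorem 1.** *At LO,*

$$
\Big(\frac{1+\theta_-}{1-\theta_-}\Big)^2\le\frac{R_i'(x,Q^2)}{R_i(x,Q^2)}\le\Big(\frac{1+\theta_+}{1-\theta_+}\Big)^2 . \tag{8}
$$

*For every choice of $r,w,i,x$ and $Q>Q_0$, both limits are approached by smooth positive inputs $F^0$.*

*Proof.* Dividing the integrand of Eq. (7) by $F_i(y)$ gives a probability distribution on the ancestors. It is the distribution that underlies backward parton showers [13], and a related differential equation for nuclear ratios appears in Ref. [14]. Denoting averages by brackets, we have

$$
R_i=\langle r\rangle,\qquad R_i'=\frac{\langle rw\rangle}{\langle w\rangle},\qquad \frac{R_i'}{R_i}=\frac{\langle rw\rangle}{\langle r\rangle\langle w\rangle}.
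$$

The mean of the vector $(r,w,rw)$ lies in the convex hull of its values. We may therefore assume that only finitely many ancestors have non-zero weight.

If there are three or more, their weights can be varied along a line that keeps both their sum and $\langle r\rangle$ fixed. On this line $R_i'/R_i$ is a quotient of two affine functions, and so is monotonic. At each end of the allowed segment a weight vanishes. Repeating the step shows that two ancestors suffice for both extremes.

Let their weights be in the ratio $1:p$, and put $m=r(\xi_2)/r(\xi_1)$ and $n=w(\xi_2)/w(\xi_1)$. Then

$$
\frac{R_i'}{R_i}=1+\frac{(1-m)(1-n)}{p^{-1}+p\,mn+m+n}.
$$

The deviation from unity is largest at $p=(mn)^{-1/2}$, where

$$
\frac{R_i'}{R_i}=\Big(\frac{1+\sqrt{mn}}{\sqrt m+\sqrt n}\Big)^2=\Big(\frac{1+\theta}{1-\theta}\Big)^2 .
$$

This proves Eq. (8).

For optimality, let $F^0$ consist of two narrow peaks at $\xi_1$ and $\xi_2$ on an arbitrarily small positive background. Each peak contributes to $F_i(y)$, because $G_{ij}$ gives positive weight to every interval. Their heights can therefore be adjusted to give any $p$. ∎

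The sum rules do not improve the bound. One can scale down the input above $x$ without changing $R_i$ or $R_i'$. The missing quark number and momentum of all four distributions can then be supplied below $x$, where $r$ and $w$ do not enter Eq. (8) and $r$ can take values on both sides of unity.

Taking $w=r$ gives a further consequence. An evolved LO ratio is exactly set-independent only if $r$ is the same constant on all its ancestors.

Now suppose that only the spreads $\rho=\sup\ln r-\inf\ln r$ and $\omega=\sup\ln w-\inf\ln w$ over the ancestors are known. Eq. (8) gives

$$
\Big|\ln\frac{R_i'}{R_i}\Big|\le b(\rho,\omega)\equiv4\,{\rm artanh}\Big[\tanh\frac\rho4\,\tanh\frac\omega4\Big]. \tag{9}
$$

For small spreads $b\simeq\rho\omega/4$. The set-dependence is thus at most a quarter of the product of two small quantities, however long the evolution.

If $r_-\le r\le r_+$, we can apply Eq. (9) to $r+C$ and let $C\to\infty$. This gives

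$$
|R_i'-R_i|\le\Delta r\,\tanh(\omega/4),\qquad \Delta r=r_+-r_- . \tag{10}
$$

As inequalities for averages, Eqs. (9) and (10) are classical [15]. What Theorem 1 adds is the pairwise form, and the fact that QCD evolution saturates it at every scale.

For realistic sets, $\omega$ is often infinite because the powers of $1-x$ differ, and $r$ may diverge at $x=1$. Such tails can be controlled without performing any new evolution.

**Proposition 2.** *Let $F^0,F'^0\ge0$ and $0<\lambda<1$. Choose positive trial functions $\bar r$ and $\bar w$ such that $r_-\le\bar r\le r_+$ and $\ln\bar w$ has spread $\omega$. Suppose that on all ancestors*

$$
|r-\bar r|F^0\le\eta\,F^0(\lambda x'),\qquad |r-\bar r|F'^0+\Delta r\,|F'^0-\bar wF^0|\le\eta'\,F'^0(\lambda x'),
$$

*where the left sides are evaluated at $x'$. Then at LO*

$$
|R_i'-R_i|\le\Delta r\tanh\frac\omega4+\eta\,\frac{F_i(\lambda x,Q^2)}{F_i(x,Q^2)}+\eta'\,\frac{F_i'(\lambda x,Q^2)}{F_i'(x,Q^2)} . \tag{11}
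$$

*Proof.* Evaluate all evolved quantities at $(i,x)$, and put

$$
\bar R=\frac{E[\bar rF^0]}{E[F^0]},\qquad \tilde R=\frac{E[\bar r\bar wF^0]}{E[\bar wF^0]} .
$$

Eq. (10) bounds $|\tilde R-\bar R|$, and $r_-\le\tilde R\le r_+$. Since $E[(\bar r-\tilde R)\bar wF^0]=0$, we have

$$
(R_i-\bar R)F_i=E[(r-\bar r)F^0],
$$

$$
(R_i'-\tilde R)F_i'=E\big[(r-\bar r)F'^0+(\bar r-\tilde R)(F'^0-\bar wF^0)\big].
$$

With $\ell=\ln(1/\lambda)$, positivity gives

$$
\sum_j\int_0^y du\,G_{ij}(u)F^0_j(y+\ell-u)\le F_i(y+\ell),
$$

and likewise for the primed set. The hypotheses now bound the two remainders by the last two terms of Eq. (11). ∎

The quotients in Eq. (11) can be read from the published tables of the two proton sets.

As an example, take $0.6\le r\le1.2$ and two sets with identical quarks. Let the gluons be $F_g^0\propto x^{-0.1}(1-x)^5$ and $F_g'^0=1.15(1-x)F_g^0$, which carry equal momentum. Choose $\bar r=r$, $\bar w=\max(w,0.92)$ and $\lambda=0.1$. Then $e^\omega\le1.25$, $\eta=0$ and

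$$
\eta'=0.6\,\lambda^{0.1}\max_{x'\ge0.2}\frac{(x'-0.2)(1-x')^5}{(1-\lambda x')^6}<0.011 .
$$

Hence $|R_i'-R_i|<0.034+0.011\,F_i'(x/10)/F_i'(x)$ at every scale and for every such $r$. This is below $0.07$ wherever $F_i'$ grows no faster than $x^{-1/2}$, although $F_g'^0/F_g^0$ tends to zero at $x=1$.

## 4 An exact form for practical applications

### 4.1 Statement

We now drop the restriction to LO and all assumptions of positivity. Distributions are measured by their absolute momentum,

$$
\|F\|=\sum_i\int_0^\infty dy\,e^{-y}|F_i|=\sum_i\int_0^1dx\,x|f_i| .
$$

Call a kernel $K(y,u)$, with $0<u<y$, *regular* if $|K(y,u)|\le v(y-u)$ for some $v$ with $\int_0^\infty dy\,e^{-y}v(y)<\infty$. Regular kernels are bounded operators in this norm. They remain regular under composition and under multiplication by bounded functions.

**Theorem 3.** *Let each $r_i$ be bounded, with bounded $y$-derivatives up to order $\lfloor a_i\rfloor+1$.*

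*(i) If $\delta<1$, there is a regular kernel $K$ such that, for every input with $\|F^0\|<\infty$,*

$$
\boxed{\,F_i^A(y,Q^2)=r_i(y)\,F_i(y,Q^2)+\sum_j\int_0^y du\,K_{ij}(y,u)\,F_j(u,Q^2)\,} \tag{12}
$$

*The kernel is linear in $r$ and independent of the proton set.*

*(ii) If $1\le\delta<2$, fix $\sigma$ with $\delta-1<\sigma<1$. The same statement holds with the additional term $\int_0^y du\,L_i(y,u)\,\partial_u^\sigma F_g(u,Q^2)$. Here $L$ is regular and set-independent, and $\partial^\sigma$ is the fractional derivative, with Laplace transform $s^\sigma$.*

*(iii) The threshold in (i) is sharp. At LO with fixed $n_f$ and $\delta>1$, no regular kernel satisfies Eq. (12) when $r$ takes one constant value for the quarks and another for the gluon.*

For one-loop four-flavour running with $\Lambda=0.2$ GeV, Eq. (6) gives $\delta=0.90$ between $Q_0^2=2.25$ GeV$^2$ and $Q^2=10^4$ GeV$^2$. These are the extreme scales compared in Ref. [3]. For $n_f\le6$, the LO value of $\delta$ stays below 2 until $\alpha_s$ has fallen by a factor of at least $e^{2.1}\simeq8$, far beyond collider scales.

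In case (i), $a_g=9\delta/5<2$ through three loops, so two bounded derivatives of $r$ suffice. The piecewise form of EPPS21 [5] meets this condition once its divergence at $x=1$ is smoothly levelled off, which may be done arbitrarily close to the endpoint.

### 4.2 Proof

Consider operators $c+v*$, where $c$ is a number and $*$ denotes convolution in $y$. With the norm $|c|+\int_0^\infty dy\,e^{-y}|v|$, they form a commutative Banach algebra $\mathcal M$. We identify its elements with their Laplace transforms.

For $a>0$, the fractional integral $I^a$ has kernel $y^{a-1}/\Gamma(a)$ and transform $s^{-a}$, and we set $I^0=1$. Thus $\|I^a\|=1$ for all $a\ge0$. Applied to a vector, $I^a$ will mean ${\rm diag}(I^{a_i})$.

The operator $I^a$ describes the familiar softening of distributions near $x=1$ [16]. We shall show that it is the only part of $E$ without a bounded inverse, and then commute it past $r$. The fractional calculus used is standard [17].

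**Step 1. For $0\le\zeta<1$, the function $s^\zeta\hat k_{ij}$ is the transform of an integrable kernel in $\mathcal M$.**

The case $\zeta=0$ follows from Eq. (4). Otherwise, extend $k$ by zero to $y<0$. For $h\le1$, splitting the integral at $y=2h$ gives

$$
\|k-k(\cdot-h)\|\le2\int_0^{2h}|k|\,dy+h\int_h^\infty e^{-y}|\partial_yk|\,dy\le C\,h^{1-\epsilon}.
$$

For $h>1$ the same norm is at most $2\|k\|$. Now use

$$
s^\zeta=\frac{\zeta}{\Gamma(1-\zeta)}\int_0^\infty dh\,\frac{1-e^{-sh}}{h^{1+\zeta}} .
$$

After multiplication by $\hat k$, the integral converges in norm if $\epsilon<1-\zeta$. Since $\|I^a\|=1$, we also have $\|s^{\zeta'}\hat k\|\le\|s^\zeta\hat k\|$ for every $\zeta'\le\zeta$.

**Step 2. Factorization of the evolution.**

Put $\sigma=0$ in case (i). Let $S$ multiply the gluon component by $s^\sigma$ and leave the quarks unchanged. Define

$$
\hat V=S\,\hat E\,s^{a}\,S^{-1},\qquad s^a={\rm diag}(s^{a_i}). \tag{13}
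$$

We claim that $V$ and $V^{-1}$ are matrices over $\mathcal M$, and that their local parts are the diagonal matrices $\exp(\pm\int B\,dt)$.

Expand the solution of Eq. (3) in a time-ordered series in $B+\hat k$. Each term of $\hat E_{ij}$ is a path in flavour space from $j$ to $i$, with vertices $B$ or $\hat k$. Its propagators multiply to $s^{-a_q-\varphi}$. Here $\varphi\in[0,\delta]$ is the integral of $\kappa_g-\kappa_q$ over the times that the path spends as a gluon. In $\hat V_{ij}$ the total power of $s$ is as follows.

| Path $j\to i$ | Power of $s$ | Vertices necessarily present |
|---|---|---|
| quark → quark | $-\varphi$ | none needed |
| quark → gluon | $\sigma-\varphi$ | $\hat k_{gq}$ |
| gluon → quark | $\delta-\sigma-\varphi$ | $\hat k_{qg}$ |
| gluon throughout | $0$ | none needed |
| gluon → gluon through a quark | $\delta-\varphi$ | $\hat k_{qg}$ and $\hat k_{gq}$ |

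Put $\zeta=\max(\sigma,\delta-\sigma)<1$. In every row, a positive power can be shared among the listed vertices so that none receives more than $s^\zeta$. Non-positive powers have norm one.

Let $\mu(t)$ be the largest column sum of the vertex norms, with $\|s^\zeta\hat k_{ij}\|$ used for the quark–gluon transitions. It is finite by Step 1. The $n$th order of the series is bounded by $(\int\mu\,dt)^n/n!$, so the series converges over $\mathcal M$.

Paths containing only $B$ sum to $\exp\int B\,dt$. Every other path contains a factor $k$ and gives an integrable kernel.

Finally, Liouville's formula for the determinant of the solution of Eq. (3) gives

$$
\det\hat V=\exp\int_0^t{\rm Tr}\,(B+\hat k)\,dt' .
$$

This is the exponential of an element of $\mathcal M$, so it is invertible in $\mathcal M$. Cramer's rule supplies $V^{-1}$ and proves the claim.

**Step 3. Commutation with the nuclear ratio.**

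For a scalar function $r$ with the stated smoothness, we show that

$$
I^a\,r=(r+J_a[r])\,I^a \tag{14}
$$

with a regular kernel $J_a[r]$. We set $J_0=0$.

First let $0<a<1$, and write $\dot r=\partial_yr$. For any $\psi$ of finite norm,

$$
I^a(r\psi)(y)-r(y)I^a\psi(y)=-\frac1{\Gamma(a)}\int_0^y dy_2\,\dot r(y_2)\int_0^{y_2}dy_1\,(y-y_1)^{a-1}\psi(y_1).
$$

For $y_1<y_2<y$, Euler's beta integral gives

$$
(y-y_1)^{a-1}=\frac{\sin\pi a}{\pi}\,(y-y_2)^a\int_{y_1}^{y_2}du\,\frac{(u-y_1)^{a-1}}{(y_2-u)^{a}\,(y-u)} .
$$

Insert this and perform the $y_1$ integral first, which produces $I^a\psi(u)$. The result is Eq. (14) with

$$
J_a[r](y,u)=-\frac{\sin\pi a}{\pi}\int_0^1d\nu\,\Big(\frac{1-\nu}{\nu}\Big)^a\dot r\big(u+\nu(y-u)\big). \tag{15}
$$

It obeys $|J_a[r]|\le a\sup|\dot r|$. The same estimate justifies the change in the order of integration.

For $a=n+a'$ with $0\le a'<1$, iterate the partial integration $I^1r=(r-I^1\dot r)I^1$ and then apply the case just proved. This gives

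$$
r+J_a[r]=\sum_{m=0}^n(-1)^m\binom nm I^m\big(r^{(m)}+J_{a'}[r^{(m)}]\big). \tag{16}
$$

Apart from $r$ itself, every term on the right is a regular kernel.

**Step 4. Parts (i) and (ii).**

In case (i), Eq. (13) says that $E=VI^a$. Let $J={\rm diag}(J_{a_i}[r_i])$. Then

$$
F^A=VI^arF^0=V(r+J)I^aF^0=V(r+J)V^{-1}F .
$$

The local parts of $V$ and $V^{-1}$ commute with $r$ and cancel. Eq. (12) therefore holds with the regular kernel

$$
K=V(r+J)V^{-1}-r . \tag{17}
$$

In case (ii), $E=S^{-1}VI^{\tilde a}$, where $\tilde a_q=a_q$ and $\tilde a_g=a_g-\sigma>0$. The vector $\Psi=VI^{\tilde a}F^0$ has finite norm. Its quark components are those of $F$, and $\Psi_g=\partial^\sigma F_g$.

The preceding argument now gives $F^A=S^{-1}(r+\tilde K)\Psi$ with $\tilde K$ regular. On the gluon row, $S^{-1}=I^\sigma$, and Eq. (14) yields

$$
I^\sigma r_g\Psi_g=(r_g+J_\sigma[r_g])F_g .
$$

All remaining terms are regular kernels acting on the quark components of $F$ or on $\Psi_g$. This is the form stated in (ii).

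**Step 5. Part (iii).**

In the singlet sector $(\Sigma,g)$ at LO, $\hat E=e^{\tau\gamma(s)}$ with $\tau=\int dt\,\alpha_s/2\pi$. For large real $s$, the off-diagonal entry is $\gamma_{\Sigma g}\simeq n_f/s$. The eigenvalues of $\gamma$ are

$$
\gamma_+=-2C_F\ln s+O(1),\qquad \gamma_-=-2C_A\ln s+O(1).
$$

For constant ratios $r_q\ne r_g$, it follows that

$$
(\hat Er\hat E^{-1})_{\Sigma g}=(r_g-r_q)\frac{\hat E_{\Sigma g}\hat E_{\Sigma\Sigma}}{\det\hat E}
\simeq(r_g-r_q)\,\gamma_{\Sigma g}\,\frac{e^{\tau(\gamma_+-\gamma_-)}}{\gamma_+-\gamma_-}\;\propto\;\frac{s^{\delta-1}}{\ln s}. \tag{18}
$$

Let $F$ consist of a gluon component $\psi\ge0$ that is smooth and compactly supported in $y>0$. This $F$ evolves from an input of finite norm, because on ${\rm Re}\,s\ge\frac12$ the matrix $\hat E^{-1}$ grows at most as a power of $s$, while $\hat\psi$ falls faster than every power. The input is a difference of two non-negative ones, so restricting the linear formula (12) to non-negative inputs would not exclude it.

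A regular kernel would imply $|\hat\Sigma^A(s)|\le C\hat\psi(s)$ for all real $s\ge1$. For $\delta>1$ this contradicts Eq. (18). ∎

### 4.3 Using the formula

Eqs. (13) and (15)–(17) construct $K$ from a convergent series. It has to be computed only once for each nucleus and scale, and no proton set enters the computation. To first order in the evolution,

$$
K_{ij}(y,u)\simeq\int_0^t dt'\,zP_{ij}(z)\,[\,r_j(u)-r_i(y)\,],\qquad z=e^{-(y-u)} .
$$

If $r=\sum_pC_px^p$ is a finite sum of non-negative powers with diagonal coefficients, Eq. (12) becomes a sum of ordinary convolutions:

$$
\hat F^A(s)=\sum_p\hat E(s)\,C_p\,\hat E(s+p)^{-1}\,\hat F(s+p).
$$

For LO valence quarks and integer $p$, the weights are elementary, since $(1-z)P_{qq}\propto C_F(1+z^2)$:

$$
\frac{\hat E(s)}{\hat E(s+p)}=\exp\Big[C_F\tau\sum_{m=0}^{p-1}\Big(\frac1{s+m+1}+\frac1{s+m+3}\Big)\Big].
$$

Eq. (12) also gives the exact error of Eq. (1) beyond LO. Let $W_i=F_i'/F_i$ be the ratio of the two sets *at the scale $Q^2$*. Wherever the ratios are defined, the local term cancels and leaves

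$$
R_i'-R_i=\sum_j\int_0^ydu\,K_{ij}(y,u)\,\frac{F_j(u)}{F_i(y)}\Big[\frac{W_j(u)}{W_i(y)}-1\Big]. \tag{19}
$$

Likewise $\|F'^A-F^A\|\le(\sup|r|+\|K\|)\,\|F'-F\|$. For $\delta<1$, the set-dependence is thus controlled by how the sets differ at the scale of the process. Their possibly much larger differences at $Q_0^2$ need not be known.

The readjustment of $r$ to the sum rules can also be included exactly. Suppose that $r$ depends linearly on three parameters reserved for the two valence numbers and the momentum. Then $K$ is the same linear combination of four set-independent kernels. Because the evolution conserves the sum rules, these become three linear equations that can be imposed directly at $Q^2$.

## 5 Consequences for cross sections

At any order, inserting Eq. (12) into a factorized cross section removes the error due to transferring the ratios.

At LO we can also bound that error when Eq. (1) is used instead. Normalize a nuclear cross section to the one for the same numbers of free protons and neutrons, with neutron distributions given by isospin symmetry. Born cross sections are non-negative. By Eq. (7), the normalized cross section is then an average over one ancestor for each incoming hadron, and the argument of Theorem 1 applies to these averages.

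- In deep inelastic scattering there is one ancestor, and the bound is $b(\rho,\omega)$.
- In proton–nucleus collisions the weight changes by $w(\xi_1)w(\xi_2)$, and the bound is $b(\rho,2\omega)$.
- In nucleus–nucleus collisions the nuclear factor is also a product, and the bound is $b(2\rho,2\omega)$.

For $0.6\le r\le1.2$, the resulting limits $e^b-1$ on the relative change are as follows. They hold for all scales and kinematic cuts.

| Agreement of the two inputs | DIS | $pA$ | $AA$ |
|---|---|---|---|
| ±2% | 0.7% | 1.4% | 2.7% |
| ±5% | 1.7% | 3.5% | 6.9% |
| ±10% | 3.5% | 7.1% | 14.3% |

The ranges must hold on all ancestors. For parton ratios and DIS, tails outside them are handled as in Proposition 2.

For a non-isoscalar nucleus normalized to deuterium, there is an additional isospin factor. It is made of free distributions alone and is not covered by this cancellation. This is consistent with the larger set-dependence that Ref. [3] found in the Drell–Yan ratio for tungsten.

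The sum rules are averages of the same kind. Suppose that $F^0$, $F'^0$ and $rF^0$ satisfy the momentum and valence sum rules. Then $rF'^0$ violates each of them by at most a factor $e^{\pm b(\rho,\omega)}$, with the spreads now taken over all $x$.

## 6 Discussion and conclusions

The approximate set-independence of nuclear ratios was inferred in Ref. [3] from two LO sets, and has since been studied within the uncertainties of particular baselines [5, 6]. Theorem 1 gives its optimal LO form for all sets and scales. It also shows that a non-trivial table of ratios can never be exactly set-independent.

Theorem 3 identifies the object that is exactly set-independent: the initial ratio together with one regular kernel. This holds at any fixed order for $\delta<1$. For $1<\delta<2$, quark–gluon mixing in general requires one additional term, containing a fractional derivative of the gluon distribution.

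These results concern the evolution of given initial ratios, and they are not a new fit. Refitting the data with another baseline can change $r$ itself by an amount that we do not predict. At LO, positivity shows that a change $r\to r'$ adds at most $\sup|\ln(r'/r)|$ to Eq. (9). We have also not treated sets with different values of $\alpha_s$, the NNLO threshold discontinuities, or higher twist effects. The tabulation of $K$ for a current global analysis remains to be done.

## References

[1] P. Paakkinen and V. Guzey, arXiv:2606.08830.

[2] V.N. Gribov and L.N. Lipatov, Sov. J. Nucl. Phys. 15 (1972) 438; G. Altarelli and G. Parisi, Nucl. Phys. B126 (1977) 298; Yu.L. Dokshitzer, Sov. Phys. JETP 46 (1977) 641.

[3] K.J. Eskola, V.J. Kolhinen and C.A. Salgado, Eur. Phys. J. C9 (1999) 61, hep-ph/9807297.

[4] K.J. Eskola, V.J. Kolhinen and P.V. Ruuskanen, Nucl. Phys. B535 (1998) 351, hep-ph/9802350.

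[5] K.J. Eskola, P. Paakkinen, H. Paukkunen and C.A. Salgado, Eur. Phys. J. C82 (2022) 413, arXiv:2112.12462.

[6] R. Abdul Khalek et al., Eur. Phys. J. C82 (2022) 507, arXiv:2201.12363.

[7] nCTEQ Collaboration, K. Greve et al., arXiv:2610.13633.

[8] R.D. Ball, E.R. Nocera and R.L. Pearson, Eur. Phys. J. C79 (2019) 282, arXiv:1812.09074.

[9] D. de Florian and R. Sassot, Phys. Rev. D69 (2004) 074028, hep-ph/0311227.

[10] A. Candido, F. Hekhorn and G. Magni, Eur. Phys. J. C82 (2022) 976, arXiv:2202.02338.

[11] S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys. B688 (2004) 101; A. Vogt, S. Moch and J.A.M. Vermaseren, Nucl. Phys. B691 (2004) 129.

[12] L. Durand and W. Putikka, Phys. Rev. D36 (1987) 2840; J.C. Collins and J. Qiu, Phys. Rev. D39 (1989) 1398; see also T. Rainaldi, arXiv:2609.18627.

[13] T. Sjöstrand, Phys. Lett. B157 (1985) 321.

[14] S. Liuti and F. Cano, hep-ph/0001167.

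[15] J. Karamata, Publ. Inst. Math. (Belgrade) 2 (1948) 131; G. Birkhoff, Trans. Amer. Math. Soc. 85 (1957) 219; E. Hopf, J. Math. Mech. 12 (1963) 683.

[16] D.J. Gross, Phys. Rev. Lett. 32 (1974) 1071.

[17] S.G. Samko, A.A. Kilbas and O.I. Marichev, *Fractional Integrals and Derivatives*, Gordon and Breach (1993).
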